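\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lessapprox}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Gradient regularity for variable powers]{Gradient H\"older regularity for nonlocal equations with variable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions to nonlocal equations with H\"older continuous orders, exponents and coefficients have H\"older continuous gradients, under a sharp condition on the powers. The result also covers nonlocal double phase equations.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the differentiability of weak solutions to
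\begin{equation}\label{main}
\mathrm{P.V.}\int_{\R^n}a(x,y)\frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))}{|x-y|^{n+s(x,y)p(x,y)}}\,dy=0\quad\text{in }\ \Omega,
\end{equation}
where $\Omega\subset\R^n$ ($n\ge2$) is a bounded open set. The order $s(\cdot,\cdot)$ and the exponent $p(\cdot,\cdot)$ are together called the variable powers.

The local model for \eqref{main} is the $p(x)$-Laplace equation, whose regularity theory has three levels. Solutions are H\"older continuous if $p(\cdot)$ is log-H\"older continuous. They belong to $C^{0,\gamma}$ for every $\gamma<1$ under the vanishing log-H\"older condition (Acerbi and Mingione \cite{AM}). They belong to $C^{1,\alpha}$ if $p(\cdot)$ is H\"older continuous (Coscia and Mingione \cite{CM}). There are parallel results for double phase problems \cite{ColM}, and a unified theory is given in \cite{HO}.

For nonlocal equations the first level is well understood. Di Castro, Kuusi and Palatucci \cite{DKP} treated constant powers, and Ok \cite{Ok} proved H\"older continuity for \eqref{main} when the powers are log-H\"older continuous on the diagonal; see also \cite{CK}. For double phase equations we refer to De Filippis and Palatucci \cite{DP} and to Byun, Ok and Song \cite{BOS}.

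The higher levels have proved difficult even for the fractional $p$-Laplacian. Explicit H\"older exponents were found in \cite{BLS,GL}, and Lipschitz estimates in \cite{BT,BS}. Giovagnoli, Jesus and Silvestre \cite{GJS} then proved $C^{1,\alpha}$ regularity for $2\le p<2/(1-s)$, and Zhang \cite{Z} proved it for $p<2$ and $sp>p-1$; see also \cite{LZ}. Fang and Zhang \cite{FZ} obtained H\"older continuous gradients for viscosity solutions to a class of superquadratic double phase equations. Schauder estimates for linear equations of constant order are in \cite{Fall,FR}. We are not aware of any gradient regularity result for \eqref{main} with variable powers and $p\not\equiv2$.

In this paper we establish the second and third levels for variable powers and for double phase equations. The answer differs from the local one. If the data in \eqref{main} are of class $C^{0,\beta}$, the gradient is H\"older continuous provided that
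\[
p-1-sp<\min\{\beta,\ \inf p-1\}\quad\text{on the diagonal},
\]
and neither term on the right can be improved.

The usual comparison with a frozen Dirichlet problem meets a serious obstacle. When $sp\le p-1$, affine functions have infinite tails, so the tail of a solution is larger than the quantity to be estimated. We argue instead by blow-up, in the spirit of \cite{Si,Se,RS}, and interpret the limit equations modulo constants, as in \cite{DSV}. The balls are selected in a way reminiscent of P\'olya peaks, which controls the rescaled solutions at large and small scales at once. The H\"older continuity from \cite{Ok,BOS} then supplies all the compactness, and no further energy estimate is needed.

Exponents below one are excluded by doubling the variables. This idea of Ishii and Lions \cite{IL} was brought to the fractional $p$-Laplacian in \cite{BT}. The exponent one is excluded by a Liouville theorem in the Zygmund class, for sums of fractional $p$-Laplacians with different powers. Its proof uses improvement of flatness near a nonzero slope and a maximum principle for directional derivatives; compare \cite{Sa,GJS,Z}. We do not use the known gradient estimates for constant powers.

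\subsection{Main results}
Let $s,p,a:\R^n\times\R^n\to\R$ be measurable and symmetric, with
\begin{equation}\label{basic}
0<s^-\le s\le s^+<1,\qquad 1<p^-\le p\le p^+<\infty,\qquad \Lambda^{-1}\le a\le\Lambda .
\end{equation}
Let $D=\{(x,x):x\in\Omega\}$, and let $\omega_f(r)$ be the supremum of $\operatorname{osc}_{B_r\times B_r}f$ over all balls $B_r\subset\Omega$. Given $\beta\in[0,1]$, we consider the condition
\begin{equation}\label{holder}
\omega_f(r)\le\Lambda r^\nu\ \text{ for some }\nu>0,\qquad |f(x,y)-f(x',y)|\le\Lambda|x-x'|^\beta,
\end{equation}
where $r\le1$, $x,x'\in\Omega$ and $y\in\R^n$. For $\beta>0$ it holds for all functions in $C^{0,\beta}(\R^{2n})$. For $\beta=0$ it requires no regularity away from $D$.

Weak solutions are defined in Section~\ref{sec2}, where a tail condition is included in the definition. Bounded functions always satisfy this condition. Our first result gives the H\"older exponent of solutions.

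\begin{theorem}\label{thm1}
Let $s,p,a$ satisfy \eqref{basic} and \eqref{holder}. Then every weak solution to \eqref{main} belongs to $C^{0,\gamma}_{\rm loc}(\Omega)$ for all
\[
0<\gamma<\min\Big\{1,\ \inf_D\frac{sp+\beta}{p-1}\Big\}.
\]
For $\beta=0$, the assumption \eqref{holder} can be replaced by
\begin{equation}\label{vanish}
\lim_{r\to0}\big[(\omega_s(r)+\omega_p(r))\ln(1/r)+\omega_a(r)\big]=0.
\end{equation}
\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{thm2}
Let $s,p,a$ satisfy \eqref{basic} and \eqref{holder}, and suppose that
\begin{equation}\label{threshold}
\sup_D\,(p-1-sp)<\min\{\beta,\ p^--1\}.
\end{equation}
Then every weak solution to \eqref{main} belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$. The exponent $\alpha>0$ depends only on $n$, $s^\pm$, $p^\pm$, $\nu$ and the difference between the two sides of \eqref{threshold}.
\end{theorem}

The proof applies to sums of operators whose coefficients may vanish. In particular, we obtain gradient regularity for double phase equations under the same gap condition as in the H\"older theory of \cite{BOS}. We write $J_p(t)=|t|^{p-2}t$.

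\begin{theorem}\label{thm3}
Let $1<p<q$, $0<s\le t<1$ and $0<\beta\le1$ be constants with $tq\le sp+\beta$. Let $a\in C^{0,\beta}(\R^{2n})$ be bounded, symmetric and nonnegative. If $u\in L^\infty(\R^n)$ is a weak solution to
\[
\mathrm{P.V.}\int_{\R^n}\Big[\frac{J_p(u(x)-u(y))}{|x-y|^{n+sp}}+a(x,y)\frac{J_q(u(x)-u(y))}{|x-y|^{n+tq}}\Big]dy=0\quad\text{in }\ \Omega,
\]
then $u\in C^{0,\gamma}_{\rm loc}(\Omega)$ for all $\gamma<\min\{1,\frac{sp+\beta}{p-1}\}$. If $sp+\beta>p-1$, then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha=\alpha(n,s,t,p,q,\beta)>0$.
\end{theorem}

The restriction on $\beta$ is sharp, including the case of equality.

\begin{theorem}\label{thm4}
Let $s_0\in(0,1)$, $p_0>1$ and $\beta\in(0,1]$ satisfy $\beta\le p_0-1-s_0p_0$. There are symmetric powers $s,p\in C^{0,\beta}(\R^{2n})$, equal to $s_0,p_0$ near the diagonal, such that \eqref{main} with $a\equiv1$ has a bounded weak solution in a ball centered at $0$ which is not $C^{1,\alpha}$ near $0$ for any $\alpha>0$. Either power can be taken constant, and the other uniformly close to a constant. If $\beta<\gamma:=\frac{s_0p_0+\beta}{p_0-1}$, the solution can be taken equal to $|x|^\gamma$ near $0$.
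\end{theorem}

\begin{remark}
The term $p^--1$ in \eqref{threshold} is no restriction if $p$ is constant or $p^-\ge2$. In general it reflects the values of $p$ far from the diagonal. Without it the $C^{1,\alpha}$ estimate fails even for $C^\infty$ powers; see Remark~\ref{rmkp}.
\end{remark}

\begin{remark}
If $\sup_D(p-1-sp)<0$, we may take $\beta=0$. Then any H\"older modulus on the diagonal suffices, as in the local theory. For the fractional $p$-Laplacian, \eqref{threshold} with $\beta=1$ reads $p<2/(1-s)$, so Theorem~\ref{thm2} contains the regularity results of \cite{GJS,Z}. For constant powers the exponent $\frac{sp+\beta}{p-1}$ already appears in \cite{BS}. Our $\alpha$ comes from compactness and is not explicit.
\end{remark}

Section~\ref{sec2} collects notation and elementary inequalities. In Section~\ref{sec3} we state a general theorem and construct the blow-up sequence. Section~\ref{sec4} treats exponents below one, Section~\ref{sec5} contains the Liouville theorem, and Section~\ref{sec6} completes the proofs of Theorems~\ref{thm2} and~\ref{thm3}. The counterexamples are in Section~\ref{sec7}.

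\section{\bf Preliminaries}\label{sec2}

\subsection{Notation and function spaces}
From now on $B_r=B_r(0)$ and $\delta v=v(x)-v(y)$. For noninteger $\gamma\in(0,2)$, $C^\gamma$ means $C^{0,\gamma}$ or $C^{1,\gamma-1}$. All our equations are determined by a function of the form
\begin{equation}\label{A}
A(x,y,t)=\sum_{i=1}^m a_i(x,y)\frac{J_{p_i(x,y)}(t)}{|x-y|^{n+\lambda_i(x,y)}},\qquad\lambda_i=s_ip_i,
\end{equation}
with symmetric $a_i,s_i,p_i$. Following \cite{Ok}, let $\mathbb W$ consist of the measurable $v:\R^n\to\R$ such that $\int_\Omega\int_{\R^n}A(x,y,\delta v)\,\delta v\,dy\,dx<\infty$ and $v\in L^{p_\Omega^-}(\Omega)$, where $p^-_\Omega=\inf_{\Omega\times\Omega}p_1$. We call $u\in\mathbb W$ a \emph{weak solution} if
\[
\iint A(x,y,\delta u)\,\delta\phi\,dy\,dx=0
\]
for every $\phi\in\mathbb W$ vanishing outside $\Omega$, and
\begin{equation}\label{tail}
\mathrm{Tail}(u):=\operatorname*{ess\,sup}_{x\in\Omega}\sum_{i=1}^m\int_{\R^n}\frac{(1+|u(y)|)^{p_i(x,y)-1}}{(1+|y|)^{n+\lambda_i(x,y)}}\ln(3+|y|+|u(y)|)\,dy<\infty .
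\end{equation}
If $\beta=0$ or the powers are constant, the logarithm is omitted. Then \eqref{tail} is the tail condition of \cite{Ok}.

We use two known results.
\begin{itemize}
\item[(H1)] If \eqref{basic} holds and $\sup_{r\le1/2}(\omega_s(r)+\omega_p(r))\ln(1/r)<\infty$, then weak solutions to \eqref{main} are locally H\"older continuous \cite{Ok}.
\item[(H2)] Under the assumptions of Theorem~\ref{thm3}, bounded weak solutions are locally H\"older continuous \cite{BOS}.
\end{itemize}

For $k=0,1$, let $E_k(v;x,t)$ be the distance in $L^\infty(B_t(x))$ from $v$ to the polynomials of degree at most $k$. We write $E=E_1$, and $\xi(v;x,t)$ denotes the gradient of a best affine approximation. We drop $v$ when it is clear. By Campanato's criterion, if $k<\gamma<k+1$, a bound $E_k\le ct^\gamma$ on all balls in a given ball yields an interior $C^\gamma$ bound.

\subsection{Inequalities}
Let $p,p'$ lie in a compact subset of $(1,\infty)$. We have
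\begin{equation}\label{J1}
|J_p(t+h)-J_p(t)|\le c(|t|+|h|)^{p-2}|h|.
\end{equation}
Hence, for $|t|,|t'|\le T$ and $0\le\beta'\le\min\{1,p-1\}$,
\begin{equation}\label{J2}
|J_p(t)-J_p(t')|\le cT^{p-1}(|t-t'|/T)^{\beta'}.
\end{equation}
For $|t|\le T$ and $\rho>0$, the mean value theorem gives
\begin{equation}\label{J3}
\Big|\frac{J_p(t)}{\rho^{\lambda}}-\frac{J_{p'}(t)}{\rho^{\lambda'}}\Big|\le c\big(|p-p'|+|\lambda-\lambda'|\big)\big(1+|\ln T|+|\ln\rho|\big)\Big(\frac{T^{p-1}}{\rho^{\lambda}}+\frac{T^{p'-1}}{\rho^{\lambda'}}\Big).
\end{equation}
Comparing two affine approximations on the smaller ball, we also get
\begin{equation}\label{slope}
|\xi(x,t)-\xi(x',t')|\le 2E(x',t')/t\qquad\text{if }\ B_t(x)\subset B_{t'}(x').
\end{equation}

\begin{lemma}\label{lemgrowth}
Let $w$ be continuous, $0<\epsilon<\frac12$ and $1\le R\le\infty$.
\begin{itemize}
\item[(a)] If $\xi(0,1)=0$ and $E(x,t)\le2t^{1-\epsilon}(1+|x|+t)^{2\epsilon}$ whenever $B_t(x)\subset B_{10R}$, then
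\begin{equation}\label{growth}
|w(x)-w(y)|\le c|x-y|^{1-\epsilon}(1+|x|+|y|)^{2\epsilon}
\end{equation}
for $x,y\in B_R$, with $c=c(\epsilon)$.
\item[(b)] If $E(x,t)\le2t^{1-\epsilon}$ for all $x$ and $t$, then $w$ is the sum of a linear function and a function with finite $C^{0,1-\epsilon}(\R^n)$ seminorm.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=|x-y|$ and $\rho=1+|x|+|y|$. Summing \eqref{slope} along a dyadic chain
\[
B_t(x)\subset B_{2t}(x)\subset\dots\subset B_{3\rho}\supset\dots\supset B_1
\]
gives $|\xi(x,t)|\le ct^{-\epsilon}\rho^{2\epsilon}$. Since $|w(x)-w(y)|\le t|\xi(x,t)|+2E(x,t)$, (a) follows. In (b), the same summation shows that $\xi(x,t)$ has a limit $\xi_\infty$ as $t\to\infty$, independent of $x$, and that $|\xi(x,t)-\xi_\infty|\le ct^{-\epsilon}$. We conclude as before for $w-\xi_\infty\cdot x$.
\end{proof}

\section{\bf Blow-up and freezing of the powers}\label{sec3}

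Let $\nu\in(0,\frac12)$ and $\beta\in[0,1]$. We assume that the functions in \eqref{A} satisfy \eqref{holder} with this $\nu$, that
\begin{equation}\label{A1}
\nu\le s_i\le1-\nu,\qquad 1+\nu\le p^-\le p_i\le1/\nu,\qquad0\le a_i\le\Lambda,\qquad a_1\ge\Lambda^{-1},
\end{equation}
and that, for $i\ge2$,
\begin{equation}\label{gap}
\lambda_i\le\lambda_1+\beta\quad\text{and}\quad p_1-\lambda_1+\nu\le p_i-\lambda_i+\beta\qquad\text{on }D.
\end{equation}
Note that $\nu\le\lambda_i\le p_i-\nu$. We set $\beta'=\min\{\beta,p^--1\}$.

\begin{theorem}\label{general}
Let $\Omega'\Subset\Omega''\Subset\Omega$, and let $u$ be a weak solution with $\|u\|_{C^{0,\gamma_0}(\Omega'')}+\mathrm{Tail}(u)\le M$ for some $\gamma_0\in(0,1)$.
\begin{itemize}
\item[(a)] If $0<\gamma<1$ and $\gamma(p_1-1)-\lambda_1\le\beta-\nu$ on $D$, then $\|u\|_{C^{0,\gamma}(\Omega')}\le C$.
\item[(b)] If $p_1-1-\lambda_1\le\beta'-\nu$ on $D$, then $\|u\|_{C^{1,\alpha}(\Omega')}\le C$, where $\alpha=\alpha(n,m,\nu)>0$.
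\end{itemize}
Here $C$ depends only on the three domains and on the constants in the assumptions.
\end{theorem}

Fix these domains and constants. Let $\mathcal F$ be the family of all translates $u(x_1+\cdot)$, $x_1\in\Omega'$, of all such solutions to all such equations. Let $\gamma(\mathcal F)\ge\gamma_0$ be the supremum of the noninteger $\gamma'<2$ for which $\mathcal F$ is bounded in $C^{\gamma'}(B_\rho)$ for some $\rho>0$. It suffices to exclude the following two cases, in which $\epsilon_j\downarrow0$.

\smallskip
\emph{Case I.} The number $\gamma:=\gamma(\mathcal F)$ is less than $1$ and satisfies the hypothesis of (a). We put $\mathcal F_j=\mathcal F$ and $k=0$.

\emph{Case II.} There are families $\mathcal F_j$ as in (b), with the same $n,m,\nu$, such that $1\le\gamma(\mathcal F_j)<1+\epsilon_j$. We put $\gamma=1$ and $k=1$.
\smallskip

Indeed, the hypothesis of (a) persists when $\gamma$ decreases, so excluding Case I proves (a). It also gives $\gamma(\mathcal F)\ge1$ in (b), and then excluding Case II proves (b).

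In both cases $\mathcal F_j$ is bounded in $C^{\gamma-\epsilon_j}(B_{\rho_j})$ for some small $\rho_j$, and is unbounded in $C^{\gamma+\epsilon_j}(B_\rho)$ for every $\rho$. We often omit the index $j$.

\begin{lemma}\label{lempeak}
For each large $j$ there are $u\in\mathcal F_j$, $x_0\in B_{\rho_j/2}$ and $r>0$, with $r$ as small as we wish, such that $\theta:=E_k(u;x_0,r)\ge r^{\gamma+\epsilon}$ and
\begin{equation}\label{peak}
E_k(u;x_0+rx,rt)\le(1+\epsilon)\,\theta\,t^{\gamma-\epsilon}(1+|x|+t)^{2\epsilon}\qquad\text{if }\ B_t(x)\subset B_{\rho_j/(2r)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be large. By Campanato's criterion there are $u\in\mathcal F_j$ and $B_{r_1}(x_1)\subset B_{\rho_j/4}$ with $E_k(x_1,r_1)\ge\Theta r_1^{\gamma+\epsilon}$. For $B_t(x)\subset B_{\rho_j}$ set
\[
d(x,t)=r_1+t+|x-x_1|,\qquad Q(x,t)=E_k(x,t)\,t^{\epsilon-\gamma}d(x,t)^{-2\epsilon}.
\]
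Then $Q\le C_jd^{-2\epsilon}$, with $C_j$ independent of $u$, so $Q$ is bounded. Choose $(x_0,r)$ with $Q(x_0,r)\ge(1+\epsilon)^{-1}\sup Q\ge\Theta/4$. It follows that $\theta\ge r^{\gamma+\epsilon}$ and $d(x_0,r)^{2\epsilon}\le4C_j/\Theta$. Thus $r$ and $|x_0-x_1|$ are as small as we wish. Finally, \eqref{peak} follows from $d(x_0+rx,rt)\le d(x_0,r)(1+|x|+t)$.
\end{proof}

We write $X\la Y$ if $X\le r_j^{-o(1)}Y$ as $j\to\infty$. We take $r=r_j\to0$ so fast that $\ln(1/r)$, $1/\rho_j$, and the finitely many constants below that depend on $\mathcal F_j$ and $\epsilon_j$, are at most $r^{-\epsilon_j}$. All of these are then $\la1$. Define
\[
b=\begin{cases}\theta&\text{in Case I},\\ \theta+r|\xi(u;x_0,r)|&\text{in Case II},\end{cases}
\qquad v_j(x)=\frac{u(x_0+rx)-u(x_0)}{b}.
\]
The $C^{\gamma-\epsilon}$ bound gives
\begin{equation}\label{size}
r^{\gamma+\epsilon}\le\theta\le b\la r^\gamma,\qquad |\delta v_j|\le r^{-3\epsilon}|x-y|^{\gamma-\epsilon}\quad\text{in }B_{\rho_j/(2r)}.
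\end{equation}

A bar denotes the value at $(x_0,x_0)$. Put
\[
\kappa_i=\gamma(\bar p_i-1)-\bar\lambda_i,\qquad I=\{i:\kappa_i\le\kappa_1+\nu/2\},\qquad N=\sum_{i\in I}\bar a_ib^{\bar p_i-1}r^{-\bar\lambda_i}.
\]
We have
\begin{equation}\label{kappa}
r^{\kappa_1}+\bar a_ir^{\kappa_i}\la N,\qquad \beta+\kappa_i\ge\kappa_1+\gamma\nu\ \ (i\ge2),\qquad\kappa_i\le1-\nu/2\ \ (i\in I).
\end{equation}
The second inequality is a convex combination of those in \eqref{gap}. The third follows from $\kappa_1\le\beta-\nu$.

The function $v_j$ solves the equation determined by
\[
A_j(x,y,t)=N^{-1}r^nA(x_0+rx,x_0+ry,bt).
\]
We compare $A_j$ with
\[
g_j(z,t)=\sum_{i\in I}c_i\frac{J_{\bar p_i}(t)}{|z|^{n+\bar\lambda_i}},\qquad c_i=N^{-1}\bar a_ib^{\bar p_i-1}r^{-\bar\lambda_i},
\]
and we set $c_i=0$ for $i\notin I$. Thus $\sum c_i=1$. Finally, let
\[
\tau=\gamma\nu^2/8,\qquad L=r^{-\tau},\qquad T_j(x)=\int_{|x-y|>L}A_j(x,y,\delta v_j)\,dy .
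\]
The tail $T_j$ may be large. The next lemma controls its oscillation.

\begin{lemma}\label{lemfreeze}
Fix $R\ge1$. For large $j$ and almost all $x,x'\in B_R$,
\begin{gather}
\int_{1/L<|x-y|<L}|A_j(x,y,\delta v_j)-g_j(x-y,\delta v_j)|\,dy\le r^{\tau\nu/4},\label{F1}\\
\int_{|x-y|<1/L}A_j\big(x,y,r^{-3\epsilon}|x-y|^{1-\epsilon}\big)\,|x-y|\,dy\le r^{\tau\nu/4},\label{F2}\\
T_j(x)\ge T_j(x')-r^{\tau\nu/4}\qquad\text{if }\ v_j(x)\ge v_j(x').\label{F3}
\end{gather}
The bound \eqref{F2} also holds for $g_j$. In Case II, \eqref{F3} holds without the condition on $v_j$.
\end{lemma}

\begin{proof}
Write $X=x_0+rx$, $X'=x_0+rx'$ and $Y=x_0+ry$.

\textit{Step 1 (Near interactions).}
Let $|x-y|<L$. By \eqref{holder}, the values of $a_1,p_i,\lambda_i$ at $(X,Y)$ differ from the barred ones by $\la(rL)^\nu$, while $|a_i-\bar a_i|\la(rL)^\beta$. So \eqref{kappa} and the definition of $I$ give
\[
\big|N^{-1}a_ib^{p_i-1}r^{-\lambda_i}-c_i\big|\la r^{\gamma\nu/2}L\qquad\text{for all }i.
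\]
If $|x-y|>1/L$, we use $|\delta v_j|\la L$ and \eqref{J3}. They show that the integrand in \eqref{F1} is
\[
\la r^{\gamma\nu/2}L^{2/\nu}|x-y|^{-n}=r^{\gamma\nu/4}|x-y|^{-n},
\]
and \eqref{F1} follows. Since $p_i-\lambda_i\ge\nu$, the integrand in \eqref{F2} is $\la|x-y|^{\nu/2-n}$, for both $A_j$ and $g_j$. Its integral is $\la r^{\tau\nu/2}$.

\textit{Step 2 (Tail estimates).}
We have $NT_j(x)=\mathcal T(X,u(X))$, where
\[
\mathcal T(X,t)=\int_{|Y-X|>rL}A(X,Y,t-u(Y))\,dY
\]
is increasing in $t$. Let $t=u(X)$ and $t'=u(X')$. It suffices to show that
\begin{equation}\label{Tosc}
|\mathcal T(X,t')-\mathcal T(X',t')|\la NL^{-\nu}
\end{equation}
and, in Case II, that $|\mathcal T(X,t)-\mathcal T(X,t')|$ has the same bound.

Consider a dyadic shell $|Y-x_0|\simeq\varrho$ inside $B_{\rho_j/2}(x_0)$, with $\varrho\ge rL/2$. On it,
\[
|t-u(Y)|+|t'-u(Y)|\la\varrho^\gamma,\qquad a_i\la\bar a_i+\varrho^\beta,\qquad\varrho^{\gamma(p_i-1)-\lambda_i}\la\varrho^{\kappa_i}.
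\]
By \eqref{holder} and \eqref{J3}, the shell contributes to the left side of \eqref{Tosc} an amount
\[
\la\sum_i\Big[r^\beta+(\bar a_i+\varrho^\beta)\frac r\varrho\Big]\varrho^{\kappa_i}.
\]
The first term accounts for the change in $a_i,p_i,\lambda_i$. The second accounts for the change in $|X-Y|$ and, for $\varrho\simeq rL$, in the domain of integration. In Case II, \eqref{J2} shows that changing $t$ to $t'$ contributes
\[
\la\sum_i(\bar a_i+\varrho^\beta)(r/\varrho)^{\beta'}\varrho^{\kappa_i}.
\]

After expanding the brackets, each term in the last two displays is a multiple of a power of $\varrho$. At $\varrho=r$ it is $\la N$, by \eqref{kappa}. At $\varrho=1$ it is $\la r^\beta$ in Case I and $\la r^{\beta'}$ in Case II. By the hypotheses of Theorem~\ref{general}, this is $\la r^{\kappa_1+\nu}\la r^\nu N$. Therefore each term is $\la N(r/\varrho)^\nu$ for all $\varrho\in[r,1]$, and the sum over the shells is $\la NL^{-\nu}$.

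For $|Y-x_0|\ge\rho_j/2$ we apply \eqref{J2} and \eqref{J3} with $T=M+1+|u(Y)|$, and use \eqref{tail}. This region contributes $\la r^\beta$ in Case I and $\la r^{\beta'}$ in Case II, which is again $\la r^\nu N$. If $\beta=0$ or the powers are constant, \eqref{J3} is not needed here, and so neither is the logarithm in \eqref{tail}.
\end{proof}

\section{\bf Higher H\"older continuity}\label{sec4}

\begin{proof}[{\bf Proof of Theorem~\ref{general}(a)}]
Suppose that Case I occurs. Along a subsequence the coefficients and powers of $g_j$ converge. They define a limit $g$, which is strictly increasing in $t$. By \eqref{peak}, we may also assume that $v_j\to v$ locally uniformly, where $E_0(v;x,t)\le t^\gamma$ and $E_0(v;0,1)=1$. Since $E_0$ is half the oscillation,
\begin{equation}\label{extremal}
|v(x)-v(y)|\le2^{1-\gamma}|x-y|^\gamma\quad\text{in }\R^n,\qquad v(e)-v(-e)=2\quad\text{for some }|e|=1.
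\end{equation}

\textit{Step 1 (The equation near $\pm e$).}
For small $d>0$ let
\[
S_j(x)=\int_{d<|x-y|<L}g_j(x-y,\delta v_j)\,dy+T_j(x).
\]
The function $\Phi(x)=v(-e)+2^{1-\gamma}|x+e|^\gamma+|x-e|^2$ is smooth in $B_{2d}(e)$, with $|D\Phi|\ge\gamma/2$. Moreover $v-\Phi\le-|x-e|^2$, with equality at $e$. For $0<\eta<d^2/4$, let $\psi_j=(v_j-\Phi+\eta)_+$ in $B_{2d}(e)$ and $\psi_j=0$ elsewhere. For large $j$, this is an admissible test function supported in $B_{2\sqrt\eta}(e)$, and $\liminf\int\psi_j>0$.

If $|x-y|<d$ and $\delta\psi_j\ne0$, then $\delta\psi_j=\vartheta(\delta v_j-\delta\Phi)$ for some $\vartheta\in[0,1]$. By monotonicity,
\[
A_j(x,y,\delta v_j)\,\delta\psi_j\ge-A_j(x,y,|\delta\Phi|)|\delta\Phi|,\qquad
g_j(x-y,\delta v_j)\,\delta\psi_j\ge g_j(x-y,\delta\Phi)\,\delta\psi_j .
\]
We use the first inequality and \eqref{F2} where $|x-y|<1/L$. Where $1/L<|x-y|<L$ we use \eqref{F1}, followed by the second inequality if $|x-y|<d$. The equation for $v_j$ yields
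\[
\int\psi_j(x)\Big[\int_{1/L<|x-y|<d}g_j(x-y,\delta\Phi)\,dy+S_j(x)\Big]dx\le o(1).
\]
In the inner integral we subtract the odd function $g_j(z,D\Phi(x)\cdot z)$, where $z=x-y$. By \eqref{J1}, the $i$th difference is at most
\[
c\big(|D\Phi(x)\cdot z|+|z|^2\big)^{\bar p_i-2}|z|^{2-n-\bar\lambda_i}.
\]
Its mean over spheres is at most $c|z|^{\bar p_i-\bar\lambda_i-n}$. So the inner integral is $O(d^\nu)$.

Letting $\eta\to0$ slowly as $j\to\infty$, we find points $x_j\to e$ with $S_j(x_j)\le cd^\nu+o(1)$. The same argument for $-v_j$ gives $y_j\to-e$ with $S_j(y_j)\ge-cd^\nu-o(1)$. These points can be chosen in sets of positive measure, so \eqref{F3} applies to them.

\textit{Step 2 (Subtraction).}
By \eqref{peak}, $|v_j(y)|\le c(1+|y|)^{\gamma+\epsilon}$ in $B_{2L}$. Fix a large $R$. The function
\[
(x,t)\mapsto\int_{R<|x-y|<L}g_j(x-y,t-v_j(y))\,dy
\]
is increasing in $t$. For bounded $t$, its oscillation in $x\in B_2$ is at most
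\[
c\sum_{i\in I}R^{(\gamma+\epsilon)(\bar p_i-1)-\bar\lambda_i-1}\le cR^{-\nu/4},
\]
by \eqref{kappa}. Since $v_j(x_j)>v_j(y_j)$, this and \eqref{F3} allow us to pass to the limit in $S_j(x_j)-S_j(y_j)$. We obtain
\[
\int_{d<|z|<R}\big[g(z,v(e)-v(z+e))-g(z,v(-e)-v(z-e))\big]dz\le cd^\nu+cR^{-\nu/4}.
\]
The integrand is nonnegative by \eqref{extremal}. Letting $d\to0$ and $R\to\infty$, we see that it vanishes. Hence $v(z+e)-v(z-e)=2$ for all $z$. This contradicts the sublinear growth of $v$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm1}}]
Under \eqref{holder}, we combine (H1) with Theorem~\ref{general}(a) for $m=1$ and small $\nu$.

Now assume \eqref{vanish} and $\beta=0$. We repeat the argument with $\mathcal F$ consisting of the translates of the given solution, which is H\"older continuous by (H1). Only Lemma~\ref{lemfreeze} needs to be revisited. The preceding proof works for any sequence $L\to\infty$ with $L\le r^{-\tau}$. It needs only $o(1)$ in place of $r^{\tau\nu/4}$, and it uses \eqref{F2} only with the argument $c|x-y|$.

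By \eqref{vanish} and \eqref{size}, $N^{-1}ab^{p-1}r^{-\lambda}\to1$ and $|p-\bar p|+|\lambda-\bar\lambda|\to0$, uniformly for $(x,y)$ in bounded sets. This gives the first two estimates if $L\to\infty$ slowly enough.

For the tail, let $|x-y|>L$ and $\varrho=|Y-x_0|\le\rho_j/2$. Then
\[
|u(X)-u(Y)|\le c\min\{1,\theta|y|^{\gamma+\epsilon}\},
\]
and the minimum lies in $[\varrho^2,1]$. By log-H\"older continuity we can therefore freeze the powers at the cost of a fixed factor. As $\kappa_1\le-\nu$, we get $|A_j(x,y,\delta v_j)|\le c|y|^{-n-\nu/2}$. The remaining region contributes $\la1/N\la r^\nu$. Thus $T_j\to0$ locally uniformly, which gives the third estimate.
\end{proof}

\section{\bf A Liouville theorem}\label{sec5}

Throughout this section $\epsilon_0=\nu^2/8$. Let $\mathcal G$ be the compact family of functions
\[
g(z,t)=\sum_{i=1}^mc_i\frac{J_{p_i}(t)}{|z|^{n+\lambda_i}}
\]
with constant parameters satisfying
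\[
c_i\ge0,\quad\sum c_i=1,\quad1+\nu\le p_i\le1/\nu,\quad\max\{\nu,\,p_i-2+\nu/2\}\le\lambda_i\le p_i-\nu .
\]
For $\phi\in C_c^\infty(\R^n)$ with $\int\phi=0$, and for $L\le\infty$, put
\[
\mathcal E^L_g(v,\phi)=\int_{|z|<L}\Big[\int_{\R^n}g\big(z,v(x+z)-v(x)\big)\big(\phi(x+z)-\phi(x)\big)\,dx\Big]dz .
\]
We call $v$ an \emph{entire solution} if it satisfies \eqref{growth} in $\R^n$ with $\epsilon=\epsilon_0$ and some constant, and if there is $g\in\mathcal G$ with $\mathcal E^\infty_g(v,\phi)=0$ for all such $\phi$. The integral converges by \eqref{dom} below. The class of entire solutions is invariant under $v\mapsto(v(x_0+r\,\cdot)-v(x_0))/b$ with $r,b>0$, since this changes only the $c_i$.

\begin{lemma}\label{lemcompact}
Let $g_j\in\mathcal G$ and $v_j=e_j\cdot x+\mu_jw_j$, where $\mu_j>0$, $|e_j|+\mu_j=1$ and $w_j(0)=0$. Let $L_j\to\infty$, with $L_j=\infty$ allowed. Suppose that $w_j$ satisfies \eqref{growth} in $B_{2L_j}$ with $\epsilon=\epsilon_0$ and a fixed constant, and that
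\[
\mu_j^{-1}\mathcal E^{L_j}_{g_j}(v_j,\phi)\to0\qquad\text{for all }\phi\in C^\infty_c(\R^n)\text{ with }\textstyle\int\phi=0 .
\]
Then, along a subsequence, $\mu_j\to\mu$, $e_j\to e$, and $w_j\to w$ locally uniformly. If $\mu>0$, then $e\cdot x+\mu w$ is an entire solution. If $\mu=0$, then $w$ is affine.
\end{lemma}

\begin{proof}
The subsequence exists by the Arzel\`a--Ascoli theorem, and we may assume that $g_j\to g$.

\textit{Step 1 (Domination).}
Let $H_j(z)$ be the inner integral in $\mathcal E^{L_j}_{g_j}(v_j,\phi)$, divided by $\mu_j$. We claim that the mean of $|H_j|$ over the sphere $|z|=\rho<L_j$ is at most
\begin{equation}\label{dom}
c\rho^{-n}\min\{\rho,1/\rho\}^{\nu/4}.
\end{equation}
We treat one term of $g_j$, drop the indices, and put $t(x)=w(x+z)-w(x)$.

For $\rho\le1$ we may subtract $J_p(e\cdot z)$, which does not depend on $x$. We have $|t|\le c\rho^{1-\epsilon_0}$. By \eqref{J1},
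\[
\mu^{-1}|J_p(e\cdot z+\mu t)-J_p(e\cdot z)|\le
\begin{cases}c\rho^{(1-\epsilon_0)(p-1)}&\text{if }p\ge2\text{ or }\mu\ge\frac12,\\ c|e\cdot z|^{p-2}\rho^{1-\epsilon_0}&\text{otherwise.}\end{cases}
\]
In the second case $|e|\ge\frac12$. The claim follows from $|\phi(x+z)-\phi(x)|\le c\rho$ and $p-\lambda\ge\nu$.

For $\rho>1$ we use $\int\phi=0$. After a change of variables, it suffices to estimate
\[
Z=\mu^{-1}|J_p(e\cdot z+\mu t(x))-J_p(e\cdot z+\mu t(0))|,\qquad x\in\operatorname{supp}\phi .
\]
Here $|t(x)|,|t(0)|\le c'\rho^{1+\epsilon_0}$ and $|t(x)-t(0)|\le c\rho^{2\epsilon_0}$. If $p\ge2$, then $Z\le c\rho^{p-2+\epsilon_0p}$, and we use $\lambda\ge p-2+\nu/2$.

If $p<2$, then $Z\le c\mu^{p-2}\rho^{2\epsilon_0}$. When $\mu<\frac12$ we use this only where $|e\cdot z|\le2c'\mu\rho^{1+\epsilon_0}$, a set which occupies a fraction at most $c\mu\rho^{\epsilon_0}$ of the sphere. Elsewhere $Z\le c|e\cdot z|^{p-2}\rho^{2\epsilon_0}$. So for every $\mu$ the mean of $Z$ is at most $c\rho^{3\epsilon_0}$, and we use $\lambda\ge\nu$. This proves the claim.

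If $\mu>0$, we can now pass to the limit, and the first conclusion follows.

\textit{Step 2 (The linear limit).}
Let $\mu=0$, so that $|e|=1$. The functions $|e_j\cdot z|^{p_i-2}$ are uniformly integrable on bounded sets. By \eqref{J1}, \eqref{dom} and Vitali's theorem,
\[
\int K(z)\int\big(w(x+z)-w(x)\big)\big(\phi(x+z)-\phi(x)\big)\,dx\,dz=0,
\]
where $K(z)=\sum_ic_i(p_i-1)|e\cdot z|^{p_i-2}|z|^{-n-\lambda_i}$. Fix $h\in\R^n$, and let $W$ be a mollification of $w(\cdot+h)-w$. Then $W$ and its derivatives are $O((1+|x|)^{2\epsilon_0})$. Taking for $\phi$ the difference of two translates of the mollifier, we get
\[
\int\big(W(x+z)+W(x-z)-2W(x)\big)K(z)\,dz=0\qquad\text{in }\R^n .
\]

We conclude as in \cite{RS}. This operator is a sum of nondegenerate symmetric stable generators, of orders $\lambda_i+2-p_i\in[\nu/2,2-\nu]$. Let $\sigma$ be the least order with $c_i>0$, and note that $4\epsilon_0<\sigma$. The heat kernel $P_t$ is a convolution of stable densities. Hence, by scaling,
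\[
\|DP_t\|_{L^1}\le ct^{-1/\sigma},\qquad\int(1+|y|)^{4\epsilon_0}P_t(y)\,dy\le ct^{4\epsilon_0/\sigma}\qquad(t\ge1).
\]
Dynkin's formula for cutoffs of $W$, with dominated convergence, gives $W=P_t*W$. By the Cauchy--Schwarz inequality,
\[
|W(x)-W(0)|\le c(x)\,t^{(4\epsilon_0-1)/(2\sigma)}\to0\qquad\text{as }t\to\infty.
\]
So $w(\cdot+h)-w$ is constant for every $h$, and $w$ is affine.
\end{proof}

We next prove a strong maximum principle for differences. Let $v$ be an entire solution, and let $h\in\R^n$, $b>0$, $l\in\R$. Put $v^h=v(\cdot+h)$ and
\begin{equation}\label{WH}
W=l-\frac{v^h-v}b,\qquad H(x,y)=\frac{g(x-y,\delta v)-g(x-y,\delta v^h)}b .
\end{equation}
Then $H$ is antisymmetric and has the sign of $\delta W$. Testing with $\psi-\psi(\cdot-h)$ gives
\begin{equation}\label{diffeq}
\iint H\,\delta\psi\,dy\,dx=0\qquad\text{for all }\psi\in C_c^\infty(\R^n).
\end{equation}
By the estimates in Step 1 above, the integral converges absolutely. Since $(1-\epsilon_0)p_i>\lambda_i$, mollification extends \eqref{diffeq} to $\psi\in C_c^{0,1-\epsilon_0}(\R^n)$. For $\rho>0$, fix an even $\chi_\rho\in C_c^\infty(B_\rho)$ with $0\le\chi_\rho\le1$ and $\chi_\rho=1$ near $0$.

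\begin{lemma}\label{lemsmp}
Suppose that $W\ge0$ in $\R^n$ and $[W]_{C^{0,\epsilon_0}(B_\rho)}\le\Gamma$. Suppose also that, for $x\in B_\rho$,
\begin{gather}
\int_{\{y\in B_\rho(x):\ |\delta W|\le\eta|x-y|\}}|H(x,y)|\,|x-y|\,dy\le\Gamma\eta^{\epsilon_0}\qquad\text{for }0<\eta<1,\label{S1}\\
\int(1-\chi_\rho(x-y))H(x,y)\,dy\le-1/\Gamma\qquad\text{if }\ W(x)\le1/\Gamma .\label{S2}
\end{gather}
Then $W(0)\ge\eta_0$, where $\eta_0=\eta_0(n,\nu,\rho,\Gamma)>0$.
\end{lemma}

\begin{proof}
Fix an integer $k$ with $k\epsilon_0>1+n/\epsilon_0$. For small $\eta>0$ and $0\le i\le k$, let
\[
\zeta_i=\eta\big(2+i/k-4|x|^2/\rho^2\big),\qquad\psi_i=(\zeta_i-W)_+ .
\]
Then $\psi_i$ is supported in $B_\rho\cap\{W\le3\eta\}$, and $H\,\delta\psi_i\le|H|(|\delta\zeta_i|-|\delta W|)_+$. In $B_{2\rho}$ we have $|\delta\zeta_i|\le c\eta|x-y|$. So \eqref{diffeq}, \eqref{S2} and \eqref{S1} give, for $i<k$,
\[
\frac2\Gamma\int\psi_i\le\iint\chi_\rho(x-y)H\,\delta\psi_i\le c\eta^{1+\epsilon_0}|\{\psi_i>0\}|\le ck\eta^{\epsilon_0}\int\psi_{i+1}.
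\]
Iterating, we obtain $\int\psi_0\le c\eta^{k\epsilon_0}$. If $W(0)\le\eta$, H\"older continuity gives $\int\psi_0\ge c^{-1}\eta^{1+n/\epsilon_0}$. These two bounds are incompatible for small $\eta$.
\end{proof}

\begin{lemma}\label{lemrigid}
An entire solution $v$ is affine in each of the following cases.
\begin{itemize}
\item[(a)] $v=\xi\cdot x+w$, where $\xi\in\R^n$ and $[w]_{C^{0,1-\epsilon_0}(\R^n)}<\infty$.
\item[(b)] $v$ is $1$-Lipschitz in $\R^n$, is $C^{1,\epsilon_0}$ near $0$, and $|Dv(0)|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $h$, and let $l=\sup(w^h-w)$, which is finite. It suffices to show that $l=0$. Translating along a maximizing sequence and using Lemma~\ref{lemcompact} with $\mu_j=1$, we may assume that the supremum is attained at $0$. Then $W=l-(w^h-w)$ has the form \eqref{WH} with $b=1$. It is nonnegative and vanishes at $0$.

Suppose that $W\not\equiv0$. Choose $\rho$ such that $W$ does not vanish identically outside $\overline B_{2\rho}$. The integral in \eqref{S2} is continuous in $x$, and it is negative at every zero of $W$ in $\overline B_\rho$. By compactness, \eqref{S2} holds for some $\Gamma$.

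On the set in \eqref{S1}, \eqref{J1} bounds the $i$th term of $|H|$ by
\[
c\eta^{\min\{1,p_i-1\}}|x-y|^{(1-\epsilon_0)(p_i-1)-n-\lambda_i}.
\]
So \eqref{S1} holds as well, and Lemma~\ref{lemsmp} contradicts $W(0)=0$. Thus $w^h-w\equiv l$, and sublinear growth forces $l=0$.

\smallskip
(b) Let $v(0)=0$ and $e=Dv(0)$. Suppose first that $\partial_ev=1$ a.e.\ in $\{v\ne0\}$. Then $Dv\in\{0,e\}$ a.e., so $v$ is a nondecreasing function of $e\cdot x$. Since $Dv(0)=e$, its zero set is a hyperplane. Hence $v=e\cdot x$.

Otherwise there are $c_0>0$ and a bounded set $G$ of positive measure on which $\partial_ev<1$ and $|v|\ge c_0$. Choose $\rho<c_0/4$ such that $v\in C^{1,\epsilon_0}(B_{3\rho})$ and $\partial_ev\ge\frac12$ in $B_{3\rho}$. Note that $G\cap B_{3\rho}=\emptyset$. For small $b>0$ we use \eqref{WH} with $h=be$ and $l=1$, so that
\[
W=W_b=1-\frac{v(\cdot+be)-v}b\ge0 .
\]
We verify the hypotheses of Lemma~\ref{lemsmp} with $\Gamma$ independent of $b$. Since $W_b(0)\to0$, this gives a contradiction.

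The H\"older bound on $W_b$ is clear. By \eqref{J1}, the $i$th term of $|H|$ is at most
\[
c|\delta W|\,(|\delta v|+|\delta v^h|)^{p_i-2}|x-y|^{-n-\lambda_i}.
\]
For $x\in B_\rho$ and $t\le\rho$, the mean of $(|\delta v|+|\delta v^h|)^{p_i-2}$ over $y\in B_t(x)$ is at most $ct^{p_i-2}$. For $p_i\ge2$ this follows from the Lipschitz bound. For $p_i<2$ it follows by integrating along lines parallel to $e$ and using $\partial_ev\ge\frac12$. Summing over dyadic $t$ gives \eqref{S1}.

To prove \eqref{S2}, fix $x\in B_\rho$. Let $b'=b(1-W_b(x))\in[b/2,b]$ and $\tilde g(z,t)=(1-\chi_\rho(z))g(z,t)$. Since $v(x+be)=v(x)+b'$, the integral in \eqref{S2} equals $-(I_1+I_2)/b$, where
\begin{align*}
I_1&=\int\big[\tilde g(x-y,\delta v+b'W_{b'}(y))-\tilde g(x-y,\delta v)\big]dy,\\
I_2&=\int\big[\tilde g(x-y,v(x)+b'-v(y+be))-\tilde g(x-y,v(x)+b'-v(y+b'e))\big]dy .
\end{align*}
The integrand of $I_1$ is nonnegative, and $c_0/2\le|\delta v|\le c$ for $y\in G$. Also $\int_GW_{b'}\to\int_G(1-\partial_ev)>0$. Hence $I_1\ge c_1b$ for small $b$, with $c_1>0$ independent of $x$ and $b$.

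In $I_2$ we integrate over $B_R$ and change variables, so as to move the two translations onto the kernel. The boundary terms are $O(\sum_iR^{p_i-2-\lambda_i})$, and they vanish as $R\to\infty$. Therefore
\[
|I_2|\le c(b-b')\sum_i\int(1+|y|)^{p_i-2-\lambda_i-n}\,dy\le cbW_b(x).
\]
This proves \eqref{S2}.
\end{proof}

We measure flatness at $x_0$ and scale $d$ by
\[
F(v;x_0,d)=\sup_{x\in\R^n,\ t>0}\frac{E(v;x,t)}t\Big(\frac{td}{(d+t+|x-x_0|)^2}\Big)^{\epsilon_0}.
\]
For entire solutions this is finite and continuous in $d$. Moreover $E(x_0,d)\le2dF(x_0,d)$.

\begin{lemma}\label{lemflat}
There is $M_0=M_0(n,m,\nu)$ with the following property. If $v$ is an entire solution and $|\xi(x_0,d)|\ge M_0^2F(x_0,d)$, then
\begin{equation}\label{decay}
F(x_0,d')\le M_0(d'/d)^{\epsilon_0}F(x_0,d)\qquad\text{for }0<d'\le d.
\end{equation}
Consequently $v$ is differentiable at $x_0$, and
\begin{equation}\label{decay2}
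|\xi(x_0,d')-Dv(x_0)|\le c(d'/d)^{\epsilon_0}F(x_0,d)\qquad\text{for }0<d'\le d .
\end{equation}
\end{lemma}

\begin{proof}
The consequence follows by summing \eqref{slope}. Suppose that \eqref{decay} fails with $M_0=j$, for every $j$. Put $\Theta(d)=d^{-\epsilon_0}F(0,d)$. By scaling and continuity, there are an entire solution $v$ and $d<1$ such that
\[
\Theta(1)=1,\qquad|\xi(0,1)|\ge j^2,\qquad\Theta(d)=j .
\]
Choose $(x_1,r)$ such that $\theta=E(x_1,r)$ and $\rho=d+r+|x_1|$ satisfy $\theta r^{\epsilon_0-1}\rho^{-2\epsilon_0}\ge j/2$. Since $\Theta(1)=1$, we have $j/2\le(1+1/\rho)^{2\epsilon_0}$. So $\rho\le1$ for large $j$. Define
\[
w_j(x)=\frac{v(x_1+rx)-v(x_1)-r\xi(x_1,r)\cdot x}\theta,\qquad\mu_j=\frac\theta{\theta+r|\xi(x_1,r)|}.
\]
Then $E(w_j;0,1)=1$, and $\Theta(d)=j$ gives
\begin{equation}\label{wj}
E(w_j;x,t)\le2t^{1-\epsilon_0}\Big(1+\frac r\rho(|x|+t)\Big)^{2\epsilon_0}.
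\end{equation}
By Lemma~\ref{lemgrowth}(a), we can apply Lemma~\ref{lemcompact} with $L_j=\infty$. The limit $w$ is not affine. Hence $\mu>0$, and $e\cdot x+\mu w$ is an entire solution.

For $t\ge\rho$ we have $E(v;0,t)\le cjt^{1+\epsilon_0}$. Since $B_r(x_1)\subset B_\rho$, \eqref{slope} yields
\[
|\xi(x_1,r)-\xi(0,1)|+\theta/r\le cj\rho/r .
\]
If $\rho/r$ were bounded along a subsequence, this would force $\mu=0$. So $r/\rho\to0$, and \eqref{wj} gives $E(w;x,t)\le2t^{1-\epsilon_0}$. By Lemmas~\ref{lemgrowth}(b) and~\ref{lemrigid}(a), $w$ is affine, a contradiction.
\end{proof}

\begin{theorem}\label{liouville}
If $v$ is an entire solution and $E(v;x,t)\le t$ for all $x$ and $t$, then $v$ is affine.
\end{theorem}

\begin{proof}
\textit{Step 1 (Lipschitz continuity).}
We have $F\le1$. By \eqref{decay2},
\begin{equation}\label{stable}
|\xi(x,d)|\ge M_0^2\quad\Longrightarrow\quad|\xi(x,d')-\xi(x,d)|\le c\quad\text{for all }d'\le d.
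\end{equation}
Thus $|\xi(0,d)|\le M_0^2+|\xi(0,1)|+c$ for $d\ge1$. By \eqref{slope}, $\xi(x,d)$ is uniformly bounded for $d\ge1+|x|$. Now halve $d$ repeatedly. Each step changes $\xi(x,d)$ by at most $4$, and \eqref{stable} applies as soon as $|\xi(x,d)|\ge M_0^2$. So $\xi(x,d)$ is bounded for all $x$ and $d$, and $v$ is globally Lipschitz.

\textit{Step 2 (The last flat scale).}
If $v$ is not constant, we normalize it so that $\|Dv\|_{L^\infty}=1$. The weight defining $F(\,\cdot\,;0,1)$ tends to zero as $t\to0$ or $|x|+t\to\infty$. Hence $F(\,\cdot\,;0,1)$ is continuous under locally uniform convergence of $1$-Lipschitz functions.

Choose points of differentiability $x_j$ with $\frac34\le|Dv(x_j)|\to1$. For each $j$, we have $F(x_j,d)\to0$ and $\xi(x_j,d)\to Dv(x_j)$ as $d\to0$. For a small $\eta=\eta(n,m,\nu)>0$, let
\[
d_j=\sup\{d>0:F(x_j,\cdot)\le\eta\text{ on }(0,d]\}.
\]
We claim that $|\xi(x_j,d)|\ge\frac12$ for all finite $d\le d_j$. This holds for small $d$. If it holds at $d/2$, then \eqref{decay2} and \eqref{slope} give $|\xi(x_j,d)-Dv(x_j)|\le c\eta\le\frac14$, so it holds at $d$.

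If some $d_j$ is infinite, \eqref{decay} gives $F(x_j,1)\le M_0\eta d^{-\epsilon_0}$ for every $d\ge1$. Then $v$ is affine.

Otherwise, let $v_j=(v(x_j+d_j\,\cdot)-v(x_j))/d_j$, so that $F(v_j;0,1)=\eta$. For $x\in B_1$ we have $F(v_j;x,1)\le2\eta$, and $|\xi(v_j;x,1)|\ge\frac14$ by \eqref{slope}. By Lemma~\ref{lemflat}, $v_j$ is bounded in $C^{1,\epsilon_0}(B_{1/2})$. By Lemma~\ref{lemcompact}, a subsequence converges to a $1$-Lipschitz entire solution $\tilde v$. This limit is $C^{1,\epsilon_0}$ near $0$, with $|D\tilde v(0)|=1$ and $F(\tilde v;0,1)=\eta>0$. This contradicts Lemma~\ref{lemrigid}(b).
\end{proof}

\section{\bf H\"older continuity of the gradient}\label{sec6}

\begin{proof}[{\bf Proof of Theorem~\ref{general}(b)}]
Suppose that Case II occurs, and use the notation of Section~\ref{sec3}. By \eqref{kappa}, $g_j\in\mathcal G$. Write
\[
v_j=e_j\cdot x+\mu_jw_j,\qquad e_j=r\xi(u;x_0,r)/b,\qquad\mu_j=\theta/b .
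\]
Then $|e_j|+\mu_j=1$, and $1/\mu_j\la1$ by \eqref{size}. By \eqref{peak},
\begin{equation}\label{last}
E(w_j;0,1)=1,\qquad E(w_j;x,t)\le(1+\epsilon_j)\,t\Big(\frac{(1+|x|+t)^2}t\Big)^{\epsilon_j}
\end{equation}
for all balls in $B_{20L}$. For large $j$ we have $\epsilon_j\le\epsilon_0$. So Lemma~\ref{lemgrowth}(a) gives \eqref{growth} for $w_j$ in $B_{2L}$, with $\epsilon=\epsilon_0$.

Test the equation for $v_j$ with $\phi\in C_c^\infty(\R^n)$ such that $\int\phi=0$. The pairs with $|x-y|>L$ contribute $2\int\phi\,T_j$, which is $O(r^{\tau\nu/4})$ by \eqref{F3}. For the other pairs we use \eqref{F1}, \eqref{F2} and \eqref{size}. We obtain
\[
\mu_j^{-1}|\mathcal E^L_{g_j}(v_j,\phi)|\la r^{\tau\nu/4},
\]
so the left side tends to zero and Lemma~\ref{lemcompact} applies.

By \eqref{last}, the limit satisfies $E(w;0,1)=1$ and $E(w;x,t)\le t$ for all $x$ and $t$. In particular $w$ is not affine, so $\mu>0$. Then $e\cdot x+\mu w$ is a nonaffine entire solution with $E\le t$. This contradicts Theorem~\ref{liouville}.
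\end{proof}

\begin{proof}[{\bf Proofs of Theorems~\ref{thm2} and~\ref{thm3}}]
Theorem~\ref{thm2} follows from (H1) and Theorem~\ref{general}(b), with $m=1$ and $\nu$ small.

For Theorem~\ref{thm3} we use (H2) and Theorem~\ref{general} with $m=2$, $a_1=1$ and $a_2=a$. Condition \eqref{gap} holds for $\nu\le q-p$, since $tq\le sp+\beta$. As $p^-=p$, the hypothesis of (b) holds for small $\nu$ whenever $sp+\beta>p-1$.
\end{proof}

\section{\bf Sharpness}\label{sec7}

\begin{proof}[{\bf Proof of Theorem~\ref{thm4}}]
Let $\lambda=s_0p_0$ and $\gamma=(\lambda+\beta)/(p_0-1)\in(s_0,1]$. For a compactly supported function $u$, put
\[
f(x)=\int J_{p_0}(u(x)-u(x+z))\,|z|^{-n-\lambda}\,dz .
\]

\textit{Step 1 (Choice of $u$).}
If $\beta<\gamma$, take $u\in C_c^{0,\gamma}(\R^n)$ equal to $|x|^\gamma$ near $0$. Then the integral converges absolutely. In $f(x+h)-f(x)$, the region $|z|<|h|$ contributes at most $c|h|^\beta$. By \eqref{J1}, the remaining region contributes at most $c|h|^{\gamma(p_0-1)-\lambda}=c|h|^\beta$ if $p_0\le2$. If $p_0>2$, it contributes at most
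\[
c|h|^\gamma\int_{|z|>|h|}|z|^{\beta-\gamma-n}\,dz\le c|h|^\beta .
\]
Thus $f\in C^{0,\beta}$.

If $\beta\ge\gamma$, then $p_0-2\ge\lambda$. Take $u\in C^1_c(\R^n)$ with $u(0)=0$, such that $Du$ has a bounded Dini modulus $\omega$ but is not H\"older continuous at $0$. Then
\[
|f(x+h)-f(x)|\le c|h|\int\min\{1,|z|\}^{p_0-2}\omega(|z|)\,|z|^{-n-\lambda}\,dz\le c|h| .
\]

In both cases $u$ and $f$ are $C^{0,\beta}$. We may assume that $u=-1$ on a ball $G=B_1(y_0)$ with $|y_0|=5$. Adding a suitable multiple of a bump function supported away from $\overline G\cup\{0\}$, we also arrange that $f(0)=0$.

\textit{Step 2 (Choice of the powers).}
Let $0\le\chi\in C_c^\infty(G)$ with $\chi\not\equiv0$. We take $p\equiv p_0$ and look for $s$ of the form
\[
s(x,y)=s_0+\zeta(x)\chi(y)+\zeta(y)\chi(x).
\]
For $x$ near $0$, equation \eqref{main} reads $f(x)+\Psi(x,u(x),\zeta(x))=0$, where
\[
\Psi(x,t,\zeta)=(1+t)^{p_0-1}\int_G\big(|x-y|^{-p_0\zeta\chi(y)}-1\big)|x-y|^{-n-\lambda}\,dy .
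\]
This function is smooth near the origin, with $\Psi(0,0,0)=0$ and $\partial_\zeta\Psi(0,0,0)<0$. The implicit function theorem gives $\zeta(x)$ as a smooth function of $(x,u(x),f(x))$. So $\zeta$ is $C^{0,\beta}$ near $0$, and $\zeta(0)=0$.

After a cutoff, $\zeta$ is small and supported in $B_1$, and \eqref{main} holds pointwise in a small ball $\Omega$. The integral converges absolutely and uniformly, and $u\in\mathbb W$. By Fubini's theorem, $u$ is a weak solution. The same argument applies with $s\equiv s_0$ and $p=p_0+\zeta(x)\chi(y)+\zeta(y)\chi(x)$.
\end{proof}

\begin{remark}\label{rmkp}
We finally show that $p^--1$ cannot be removed from the hypothesis of Theorem~\ref{general}(b). Let $s_0<\frac12$ and $1<q\le2-2s_0$. Choose a smooth symmetric $p$, with values in $[q,2]$ and equal to $2$ near the diagonal. For $x$ near $0$, we require $p(x,y)=2$ if $y\notin G$, and $p(x,y)=q$ if $y\in B_{1/2}(y_0)$.

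Take $u_0\in C^\infty_c(\R^n)$ with $u_0=x_1$ near $0$ and $u_0=-1$ on $G$. After adding a bump function, the preceding construction gives a smooth order $s$, equal to $s_0$ near the diagonal, for which $u_0$ is a solution in a small ball $\Omega$. On $D$ we have
\[
p^--1=q-1\le1-2s_0=p-1-sp<1=\beta .
\]

Let $u_k$ be the solution in $\Omega$ whose exterior values are those of $u_0$, changed to $0$ on $G_k=B_{1/k}(y_0)$. It exists by \cite[Section 3]{Ok}. The $u_k$ are uniformly bounded by the maximum principle. So $(-\Delta)^{s_0}u_k$ is uniformly bounded in $\Omega$, and $u_k$ is bounded in $C^{0,s_0}_{\rm loc}(\Omega)$. Testing the difference of the two equations with $(u_k-u_0)\mathbf 1_\Omega$ shows that $u_k\to u_0$ in $L^2(\Omega)$.

Suppose that $u_k$ were bounded in $C^{1,\alpha}$ near $0$, for some $0<\alpha<2s_0$. For large $k$, the function $u_k$ would then vanish at a point where $Du_k\ne0$. Near this point, the integral in \eqref{main} over $G_k$ equals $J_q(u_k(x))$ times a smooth positive function. It is therefore no better than $C^{0,q-1}$. The integral over the complement of $G_k$ is of class $C^{0,1+\alpha-2s_0}$. Their sum is zero, which is impossible. Hence no uniform $C^{1,\alpha}$ estimate holds for this equation, although its powers are smooth.
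\end{remark}

\end{document}
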